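\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convex subsequences and Lebesgue points]{Sharp Growth Conditions for
Ces\`aro Means along Convex Subsequences at Lebesgue Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goginava recently disproved a conjecture of Belinsky with a strictly convex
sequence $a_m\leq7m^8$ whose means $m^{-1}\sum_{k\leq m}S_{a_k}f$ are
unbounded at a Lebesgue point of some $f\in L^1(\mathbb T)$. We replace
$7m^8$ by $m^2\omega(m)$, where $\omega$ tends to infinity arbitrarily
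slowly. This is best possible: along every strictly convex sequence the error
at a Lebesgue point is $o(\log(2+a_m/m^2))$, and this rate is sharp. At the
other end of the scale, convergence fails for \emph{every} convex sequence
$a_m\asymp\exp(m^\beta)$ if and only if $\beta>1/3$, so the exponent in
Belinsky's positive example is optimal. Finally, the analogue of the
conjecture for $p$-Lebesgue points is true exactly when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $f\in L^1(\mathbb T)$ we write
\begin{equation*}
 \widehat f(\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}f(t)e^{-i\xi t}\,dt,
 \qquad
 S_nf(x)=\sum_{|\xi|\leq n}\widehat f(\xi)e^{i\xi x}.
\end{equation*}
Given $1\leq p<\infty$, we call $x$ a $p$-Lebesgue point of $f$ when
\begin{equation*}
 \int_{-h}^{h}|f(x+t)-f(x)|^p\,dt=o(h),\qquad h\to0+.
\end{equation*}
The ordinary Lebesgue points correspond to $p=1$. Throughout,
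$a=(a_k)_{k\geq1}$ is a strictly increasing sequence of positive integers.
It is convex if $a_{k+1}-a_k$ is nondecreasing, and strictly convex if
$a_{k+1}-a_k$ is strictly increasing.

A problem going back to Zalcwasser \cite{Zal} is to decide for which
sequences
\begin{equation}
 T_m^af(x):=\frac1m\sum_{k=1}^mS_{a_k}f(x)\longrightarrow f(x).
 \label{T}
\end{equation}
Uniform convergence for continuous $f$ was studied by Salem \cite{Sal}. For
convex sequences, the work of Zagorodni\u{\i} and Trigub \cite{ZT} and of
Carleson \cite{Carl} on that question singled out the condition
\begin{equation}
 \log a_m=O(\sqrt m).
 \label{CTZ}
\end{equation}
As for almost-everywhere convergence with $f\in L^1(\mathbb T)$, G\'at showed
that it holds for lacunary sequences \cite{Gat1} but not for all sequences
\cite{Gat2}.

Our subject is convergence at Lebesgue points. We say that $a$ is
\emph{$p$-admissible} if \eqref{T} holds whenever $f\in L^1(\mathbb T)$ and
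$x$ is a $p$-Lebesgue point of $f$. This property becomes weaker as $p$
grows. For $p=1$ we simply say \emph{admissible}. The sequence $a_k=k$ is
admissible by Lebesgue's theorem \cite{Zyg}, and Goginava \cite{GogPoly}
proved that all polynomial sequences are. Belinsky, continuing
\cite{Bel84}, used a random choice in \cite{Bel97} to obtain an admissible
sequence with $a_k\asymp\exp(k^{1/3})$. In our terminology, his conjecture
reads as follows.

\begin{conjecture}[Belinsky]
\label{conj}
A convex sequence is admissible if and only if it satisfies \eqref{CTZ}.
\end{conjecture}

Goginava \cite{Gog} refuted it with a strictly convex sequence
$a_m\leq7m^8$ for which $T_m^af$ is unbounded at a Lebesgue point of an
integrable function. Our main result determines exactly how slowly such a
sequence can grow, and how fast the means can then diverge. Let
$\mathcal C_1$ be the class of convex sequences and $\mathcal C_2$ the class
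of strictly convex ones.

\begin{theorem}
\label{main}
Let $r\in\{1,2\}$.
\begin{enumerate}
 \item[(a)] If $a\in\mathcal C_r$, $f\in L^1(\mathbb T)$, and $x$ is a
 Lebesgue point of $f$, then
 \begin{equation*}
  T_m^af(x)-f(x)=o\Bigl(\log\Bigl(2+\frac{a_m}{m^r}\Bigr)\Bigr).
 \end{equation*}
 In particular, every $a\in\mathcal C_r$ with $a_m=O(m^r)$ is admissible.
 \item[(b)] Let $\omega(m)\geq1$ be nondecreasing and unbounded, with
 $\log\omega(m)=O(\sqrt m)$. There is $a\in\mathcal C_r$ such that
 \begin{equation*}
  a_m\leq m^r\omega(m),\qquad m\geq1,
 \end{equation*}
 with the following property. Whenever $1\leq w_m=o(\log\omega(m))$, some
 $f\in L^1(\mathbb T)$ has a Lebesgue point at $0$, vanishes there, and
 satisfies $\sup_m|T_m^af(0)|/w_m=\infty$.
\end{enumerate}
\end{theorem}

The case $r=2$, $w_m=1$ of (b) improves the theorem of \cite{Gog}. In this
case the upper restriction on $\omega$ is immaterial, since $\omega(m)$ may
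be replaced by $\min\{\omega(m),m\}$.

These counterexamples, like the one in \cite{Gog}, are built from
congruences. The next theorem shows that in the upper part of the range
\eqref{CTZ} every convex sequence is a counterexample.

\begin{theorem}
\label{fast}
\begin{enumerate}
 \item[(a)] Every admissible convex sequence satisfies
 \begin{equation*}
  \log a_m=O\bigl((m\log m)^{2/5}\bigr).
 \end{equation*}
 \item[(b)] Let $\beta>0$. An admissible convex sequence with
 $a_m\asymp\exp(m^\beta)$ exists if and only if $\beta\leq1/3$.
\end{enumerate}
\end{theorem}

For instance, $a_m=\lfloor\exp\sqrt{m+m_0}\rfloor$ with $m_0$ large is not
admissible. The new part of (b) is the nonexistence for $\beta>1/3$. The
existence part is a variant of Belinsky's theorem, and we prove it in order
to ensure convexity.

The last theorem identifies the setting in which Conjecture \ref{conj} is
correct.

\begin{theorem}
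\label{pth}
Let $1\leq p<\infty$.
\begin{enumerate}
 \item[(a)] In the class of convex sequences, \eqref{CTZ} is sufficient for
 $p$-admissibility if and only if $p\geq2$, and necessary if and only if
 $p\leq2$.
 \item[(b)] If $1<p\leq2$, every convex sequence with
 $\log a_m=O(m^{1-1/p})$ is $p$-admissible. For each nondecreasing unbounded
 $\omega\geq1$, some strictly convex sequence with
 $\log a_m=O(\omega(m)m^{1-1/p})$ is not.
\end{enumerate}
\end{theorem}

The sufficient conditions in Theorem \ref{pth} come from the classical
Hausdorff--Young argument of strong summability (compare
\cite{Sal,Bel84}). They may well be known, and we claim no novelty for them.

\section{Proof of Theorem \ref{main}}

The following notation is used in all three proofs. The constants in
$\lesssim$, $\gtrsim$ and $\asymp$ may depend on the sequence and on fixed
parameters such as $p$ and $\beta$. For a finite set $A$ of positive integers
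put
\begin{equation*}
 Q_A(t)=\sum_{u\in A}\sin ut,\qquad Q_m=Q_{\{a_1,\ldots,a_m\}}.
\end{equation*}
For $j\geq0$ let $h_j=\pi2^{-j}$ and $I_j=(h_{j+1},h_j]$, and set
\begin{equation*}
 \|g\|_{p,j}=\Bigl(\frac1{|I_j|}\int_{I_j}|g|^p\Bigr)^{1/p},\qquad
 \|g\|_{\infty,j}=\sup_{I_j}|g|,\qquad
 [g]_p=\sum_{j\geq0}\|g\|_{p,j}.
\end{equation*}
The exponent conjugate to $p$ is $p'$. Finally, let $d_1=1$ and
$d_k=a_k-a_{k-1}$ for $k\geq2$. If $a$ is convex, then $(d_k)$ is
nondecreasing and
\begin{equation}
 d_1+\dots+d_k\leq a_k\leq a_1(d_1+\dots+d_k)\leq a_1kd_k.
 \label{ad}
\end{equation}

\begin{proof}
\textbf{Step 1. Reduction to sine sums.}
We need the following dyadic form of Faddeev's criterion \cite{Fad}.

\emph{Let $1\leq p<\infty$ and $\inf w_m>0$. If
\begin{equation}
 [Q_m]_{p'}=O(mw_m),
 \label{crit}
\end{equation}
then $T_m^af(x)-f(x)=o(w_m)$ at each $p$-Lebesgue point of each
$f\in L^1(\mathbb T)$. If \eqref{crit} fails, there is $f\in L^p(\mathbb T)$
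with a $p$-Lebesgue point at $0$, $f(0)=0$, and
$\sup_m|T_m^af(0)|/w_m=\infty$. In particular, $a$ is $p$-admissible if and
only if $[Q_m]_{p'}=O(m)$.}

Let $\varphi(t)=\frac12(f(x+t)+f(x-t))-f(x)$. For each fixed $J\geq0$, the
Dirichlet formula and the Riemann--Lebesgue lemma \cite[Ch.~II]{Zyg} give
\begin{equation}
 T_m^af(x)-f(x)=\frac2{\pi m}\int_0^{h_J}\varphi(t)\frac{Q_m(t)}t\,dt+o(1).
 \label{rep}
\end{equation}
On $I_j$ we have $|I_j|\leq t\leq2|I_j|$. By H\"older's inequality, the
integral is at most $[Q_m]_{p'}\sup_{j\geq J}\|\varphi\|_{p,j}$ in modulus.
At a $p$-Lebesgue point $\|\varphi\|_{p,j}\to0$, so the first assertion
follows on letting $m\to\infty$ and then $J\to\infty$.

For the second, consider the Banach space of functions $\varphi$ on $(0,\pi]$
with finite norm $\sup_j\|\varphi\|_{p,j}$ and with $\|\varphi\|_{p,j}\to0$.
By duality on each $I_j$, the functional
$\varphi\mapsto\int_0^\pi\varphi(t)Q_m(t)t^{-1}dt$ has norm between
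$\frac12[Q_m]_{p'}$ and $[Q_m]_{p'}<\infty$. If \eqref{crit} fails, the
uniform boundedness principle provides $\varphi$ on which these functionals,
divided by $mw_m$, are unbounded. Put $f(t)=\varphi(|t|)$ for
$0<|t|\leq\pi$ and $f(0)=0$. Then $f\in L^p(\mathbb T)$ and
$\int_{-h}^h|f|^p=o(h)$, and \eqref{rep} with $J=0$ gives the assertion.

\medskip
\textbf{Step 2. Two exponential sum estimates.}
Let $a$ be convex, let $G$ be a finite interval of indices, and let $t>0$.
Suppose that $0<\alpha\leq\pi$ and that all $d_kt$, $k\in G$, lie in one
interval $[2\pi l+\alpha,2\pi(l+1)-\alpha]$ with $l\in\mathbb Z$. The
Kusmin--Landau inequality (see \cite{Mor}) states that, with an absolute
constant,
\begin{equation}
 \Bigl|\sum_{k\in G}e^{ia_kt}\Bigr|\lesssim\frac1\alpha.
 \label{KL}
\end{equation}

Suppose instead that $d_k\leq D$ on $G$ and that $d_{k+1}-d_k\geq H>0$
whenever $k,k+1\in G$. Then we have van der Corput's estimate
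\begin{equation}
 \Bigl|\sum_{k\in G}e^{ia_kt}\Bigr|\lesssim(1+Dt)\bigl(1+(Ht)^{-1/2}\bigr).
 \label{vdC}
\end{equation}
To see this, take $\alpha=\min\{1,\sqrt{Ht}\}$. For each $l$, at most
$1+2\alpha/(Ht)$ indices satisfy $|d_kt-2\pi l|<\alpha$, and \eqref{KL}
applies to the indices with
$d_kt\in[2\pi l+\alpha,2\pi(l+1)-\alpha]$. Only $O(1+Dt)$ values of $l$
occur.

\medskip
\textbf{Step 3. The terms with small gaps.}
Let $a$ be convex. On $I_j$ we write $Q_m=V_{m,j}+U_{m,j}$, where
\begin{equation*}
 V_{m,j}(t)=\sum_{k\leq m,\ d_k<2^j}\sin a_kt,\qquad
 U_{m,j}(t)=\sum_{k\leq m,\ d_k\geq2^j}\sin a_kt.
\end{equation*}
For $s\geq0$ let
\begin{equation*}
 G_s=\{k\leq m:2^s\leq d_k<2^{s+1}\},\qquad
 g_s=\sum_{v=0}^s2^{v-s}|G_v|.
\end{equation*}
Then $|G_s|\leq g_s$ and $\sum_sg_s=2m$. By \eqref{ad},
$a_k\leq a_12^{s+1}g_s$ for $k\in G_s$. If $s<j$, $k\in G_s$ and $t\in I_j$,
then $\pi2^{s-j-1}\leq d_kt\leq\pi$. Hence \eqref{KL} and the inequality
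$|\sin y|\leq|y|$ give
\begin{equation*}
 \sup_{t\in I_j}\Bigl|\sum_{k\in G_s}\sin a_kt\Bigr|
 \lesssim\min\{2^{j-s},\,g_s^22^{s-j}\}.
\end{equation*}
The sum of this minimum over $j$ is at most $4g_s$. Summing over $s$, we get
$\sum_j\|V_{m,j}\|_{\infty,j}\lesssim m$. Since $|U_{m,0}|\leq m$, every
convex sequence satisfies
\begin{equation}
 [Q_m]_{p'}\lesssim m+\sum_{j\geq1}\|U_{m,j}\|_{p',j},\qquad 1\leq p<\infty.
 \label{split}
\end{equation}

\medskip
\textbf{Step 4. The terms with large gaps.}
By \eqref{ad}, at most $a_m/D$ indices $k\leq m$ have $d_k\geq D$. Therefore
$|U_{m,j}|\leq\min\{m,a_m2^{-j}\}$, and \eqref{split} yields
\begin{equation*}
 [Q_m]_\infty\lesssim m\log(2+a_m/m).
\end{equation*}

Now let $a$ be strictly convex, $j\geq1$, $t\in I_j$, and put
$D=a_m^{1/2}2^{j/4}$. The terms of $U_{m,j}$ with $d_k>D$ contribute at most
$a_m/D=a_m^{1/2}2^{-j/4}$. If any other terms are present, then $D\geq2^j$,
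so $Dt\geq1$. By \eqref{vdC} with $H=1$, their sum is
$O(Dt^{1/2})=O(a_m^{1/2}2^{-j/4})$. Consequently,
\begin{equation*}
 [Q_m]_\infty\lesssim m+\sum_{j\geq1}\min\{m,a_m^{1/2}2^{-j/4}\}
 \lesssim m\log(2+a_m/m^2).
\end{equation*}
In view of Step 1, part (a) follows for both values of $r$.

\medskip
\textbf{Step 5. Construction of the sequence in part (b).}
There are infinitely many $N$ with $\log\omega(2N)\leq2\log\omega(N)$.
Otherwise $\log\omega(2^l)\gtrsim2^l$ for large $l$, contrary to the
hypothesis. Among these $N$ choose $N_1,N_2,\ldots$ so that
\begin{equation*}
 N_1\geq2,\qquad\omega(N_1)\geq32,\qquad N_{l+1}\geq2N_l,\qquad
 \omega(N_{l+1})\geq2\omega(N_l),
\end{equation*}
and put $q_l=\lfloor\omega(N_l)/16\rfloor$. Let $a_1=1$. For $k\geq2$ let
$a_k$ be the least integer such that $d_k\geq d_{k-1}+r-1$ and
\begin{equation}
 a_k\equiv q_l\pmod{4q_l}\qquad\text{if }N_l<k\leq2N_l\text{ for some }l.
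 \label{cong}
\end{equation}
Then $a\in\mathcal C_r$.

If $r=2$, then $d_k-d_{k-1}\leq4q_l\leq\omega(k)$ for $N_l<k\leq2N_l$, and
$d_k-d_{k-1}=1$ for all other $k\geq2$. Hence $d_k\leq k\omega(k)$.

If $r=1$, then $d_k$ can increase only at $k=N_l+1$ and $k=N_l+2$, because
$4q_l$ divides $d_{N_l+2}$. Each increase is at most $4q_l-1$. Thus $d_k=1$
for $k\leq N_1$, while for $N_l<k\leq N_{l+1}$,
\begin{equation*}
 d_k\leq8\sum_{v\leq l}q_v\leq\frac12\sum_{v\leq l}\omega(N_v)
 \leq\omega(N_l)\leq\omega(k).
\end{equation*}
In both cases $a_m=d_1+\dots+d_m\leq m^r\omega(m)$.

\medskip
\textbf{Step 6. The rate of divergence.}
As in \cite{Gog}, the congruence makes a whole block of sines agree at many
scales. Write $N=N_l$ and $q=q_l$. If $t$ is an odd multiple of $\pi/(2q)$,
then \eqref{cong} gives $\sin a_kt=\sin qt=\pm1$ for all $N<k\leq2N$. The
interval $I_j$ contains such a point whenever $2^{j+1}\leq q$. Therefore
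\begin{equation*}
 [Q_{2N}]_\infty+[Q_N]_\infty\geq[Q_{2N}-Q_N]_\infty
 \geq N\lfloor\log_2q\rfloor\gtrsim N\log\omega(2N).
\end{equation*}
It follows that $[Q_m]_\infty\gtrsim m\log\omega(m)$ for infinitely many $m$.
So \eqref{crit} with $p=1$ fails for every $w_m=o(\log\omega(m))$, and Step 1
supplies the function required in (b).
\end{proof}

\section{Proof of Theorem \ref{fast}}

\begin{proof}
\textbf{Step 1. Frequencies spread over many scales.}
We first prove the following lower bound.

\emph{Let $A$ be a finite nonempty set of positive integers, let $R\geq2$,
and put $W=20R^2$. Assume that
\begin{equation}
 |u-v|\geq\max\{u,v\}/R\qquad(u,v\in A,\ u\neq v),
 \label{sep}
\end{equation}
and that each interval $[y,Wy)$ contains at most $N$ elements of $A$. Then
\begin{equation}
 \|Q_A\|_{\infty,j}\geq\frac{|A|}{16\sqrt N}
 \qquad\text{whenever }\ 2^{4j+11}W\sqrt N\leq\min A.
 \label{riesz}
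\end{equation}}

We use a Riesz product with one factor for each block of frequencies. Only
its odd part needs to have small coefficients, an idea related to Drury's
work on Sidon sets \cite{Dru}.

Consider the sets $A\cap[W^v,W^{v+1})$, $v\geq0$. For one of the two parities
of $v$, they contain together at least half of $A$. Let $B_1,\ldots,B_J$ be
the nonempty sets of that parity, in increasing order. Put
\begin{equation*}
 n_l=|B_l|,\qquad y_l=\min B_l,\qquad
 \Omega_0=\lfloor\min A/W\rfloor\geq2,\qquad\Omega_l=2\max B_l.
\end{equation*}
Then $n_l\leq N$ and
\begin{equation}
 \Omega_{l-1}\leq\frac{2y_l}W=\frac{y_l}{10R^2},\qquad1\leq l\leq J.
 \label{Omega}
\end{equation}
With $\rho=1/(2\sqrt N)$ and $P_l(t)=\sum_{b\in B_l}e^{ibt}$, define
\begin{equation*}
 \Phi_l=1+2\rho\im P_l+2\rho^2(|P_l|^2-n_l).
\end{equation*}
Since $2\rho^2n_l\leq1/2$, we have
$\Phi_l\geq\frac12(1-2\rho|P_l|)^2\geq0$. Let $t_0$ be the midpoint of $I_j$,
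let $F$ be the Fej\'er kernel of degree $\Omega_0$ with $\widehat F(0)=1$,
and set
\begin{equation*}
 \mu_0(t)=\tfrac12\bigl(F(t-t_0)+F(t+t_0)\bigr),\qquad\mu_l=\mu_{l-1}\Phi_l.
\end{equation*}
Thus $\mu_l$ is a nonnegative trigonometric polynomial of degree at most
$\Omega_l$, and
\begin{equation}
\begin{split}
 \widehat\mu_l(\xi)-\widehat\mu_{l-1}(\xi)
 ={}&-i\rho\sum_{b\in B_l}
 \bigl(\widehat\mu_{l-1}(\xi-b)-\widehat\mu_{l-1}(\xi+b)\bigr)\\
 &+2\rho^2\sum_{\substack{b,b'\in B_l\\ b\neq b'}}
 \widehat\mu_{l-1}(\xi-b+b').
\end{split}
\label{rec}
\end{equation}
By \eqref{sep} and \eqref{Omega}, the nonzero frequencies of $\Phi_l$ have
modulus at least $y_l/R>2\Omega_{l-1}$. Hence
\begin{equation}
 \widehat\mu_l(\xi)=\widehat\mu_{l-1}(\xi),\qquad|\xi|\leq\Omega_{l-1}.
 \label{stable}
\end{equation}
In particular, $|\widehat\mu_l(\xi)|\leq\widehat\mu_l(0)=1$.

We claim that
\begin{equation}
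 |\im\widehat\mu_l(\xi)|\leq2\rho\qquad\text{for all }l\text{ and }\xi.
 \label{odd}
\end{equation}
For $l=0$ the left side is zero, as $\mu_0$ is even. Assume the claim for
$l-1$. By \eqref{stable} we may suppose that $|\xi|>\Omega_{l-1}$, so that
$\widehat\mu_{l-1}(\xi)=0$. The points of $B_l\cup(-B_l)$ are more than
$2\Omega_{l-1}$ apart. Therefore at most one coefficient in the first sum of
\eqref{rec} is nonzero, and the second sum has at most one nonzero term for
each $b'$. This gives
$|\im\widehat\mu_l(\xi)|\leq\rho+2\rho^2N\cdot2\rho=2\rho$, as claimed.

Next we add up \eqref{rec} over $\xi\in A$. By \eqref{sep}, only the terms
$\widehat\mu_{l-1}(\xi-b)$ with $\xi=b$ survive in the first sum, and they
contribute $-i\rho n_l$. A nonzero term of the second sum has
$|\xi-(b-b')|\leq\Omega_{l-1}$, which forces $b>b'$ and $\xi\geq y_l/(2R)$.
Two elements of $A$ of this size differ by at least
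$y_l/(2R^2)>2\Omega_{l-1}$. So there is at most one such $\xi$ for each pair
$b>b'$, and there are at most $n_l^2/2$ nonzero terms in all. By \eqref{odd},
\begin{equation*}
 \frac1{2\pi}\int_{-\pi}^\pi(\mu_l-\mu_{l-1})Q_A
 =-\im\sum_{\xi\in A}\bigl(\widehat\mu_l(\xi)-\widehat\mu_{l-1}(\xi)\bigr)
 \geq\rho n_l-2\rho^3n_l^2\geq\frac{\rho n_l}2.
\end{equation*}
Since $\mu_0Q_A$ is odd, summation over $l$ yields
\begin{equation}
 \frac1{2\pi}\int_{-\pi}^\pi\mu_JQ_A\geq\frac{\rho|A|}4=\frac{|A|}{8\sqrt N}.
 \label{gain}
\end{equation}

It remains to localize. The function
$\psi(t)=\sin^2\frac{t-t_0}2\,\sin^2\frac{t+t_0}2$ is a trigonometric
polynomial of degree $2$, and $\psi\geq2^{-4j-8}$ outside
$E=I_j\cup(-I_j)$. By \eqref{stable},
\begin{equation*}
 \frac1{2\pi}\int_{-\pi}^\pi\psi\mu_J
 =\frac1{2\pi}\int_{-\pi}^\pi\psi\mu_0
 \leq\frac1{2\pi}\int_{-\pi}^\pi F(t)\sin^2\frac t2\,dt
 =\frac1{2(\Omega_0+1)}\leq\frac W{2\min A}.
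\end{equation*}
Under the condition in \eqref{riesz}, it follows that
$\frac1{2\pi}\int_{\mathbb T\setminus E}\mu_J\leq1/(16\sqrt N)$. The left
side of \eqref{gain} is therefore at most
$\|Q_A\|_{\infty,j}+|A|/(16\sqrt N)$, which proves \eqref{riesz}.

\medskip
\textbf{Step 2. Frequencies at a single scale.}
Our second lower bound adapts the positivity argument used for Tur\'an's
power sums \cite[Ch.~5]{Mon}.

\emph{Let $B\subset[y,2y]$ consist of $n$ positive integers, where $n$
exceeds a suitable absolute constant, and let $s$ be an integer with
$1\leq s\leq n/2$. Then
\begin{equation}
 \sum_{v=j-1}^{j+2}\|Q_B\|_{\infty,v}\gtrsim\sqrt{sn}
 \label{moment}
\end{equation}
for all $j\geq1$ with $2^j\leq y/n$, apart from at most $7s\log n$
exceptions. The implied constant is absolute.}

Let $P(t)=\sum_{b\in B}e^{ibt}$ and write
$|P(t)|^{2s}=\sum_\xi c_\xi e^{i\xi t}$. Then $c_\xi\geq0$ and
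$\sum c_\xi=n^{2s}$. Counting the rearrangements of $s$-tuples of distinct
elements of $B$, we find
\begin{equation*}
 c_0\geq s!\,n(n-1)\cdots(n-s+1)\geq\Bigl(\frac{sn}{2e}\Bigr)^s.
\end{equation*}
Put $\tau_j(t)=\max\{h_j-|t|,0\}$ and
\begin{equation*}
 M_j=h_j^{-2}\int_{\mathbb R}|P|^{2s}\tau_j
 =c_0+\sum_{\xi\neq0}c_\xi\Bigl(\frac{\sin(\xi h_j/2)}{\xi h_j/2}\Bigr)^2.
\end{equation*}
Because $|\sin2x|\leq2|\sin x|$, the sequence $M_j$ is nondecreasing. Also
$1\leq c_0\leq M_j\leq n^{2s}$. Hence $M_{j+1}\leq\frac43M_j$ for all but at
most $2s\log n/\log(4/3)\leq7s\log n$ indices $j$.

Fix a nonexceptional $j\geq1$ with $2^j\leq y/n$. The function
$\tau=\tau_j-3\tau_{j+1}+2\tau_{j+2}$ is nonnegative, is supported in
$h_{j+2}\leq|t|\leq h_j$, and has integral $\frac38h_j^2$. Moreover,
\begin{equation*}
 \int_{\mathbb R}|P|^{2s}\tau
 =h_j^2\Bigl(M_j-\frac34M_{j+1}+\frac18M_{j+2}\Bigr)\geq\frac{h_j^2c_0}8.
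\end{equation*}
As $|P|$ is even, some $t_0\in[h_{j+2},h_j]$ satisfies
$|P(t_0)|^{2s}\geq c_0/3$, and so $|P(t_0)|\geq\sqrt{sn}/5$.

To pass from $P$ to $Q_B$, fix a Schwartz function $\kappa$ such that
$\int\kappa(u)e^{-i\xi u}du$ equals $1$ for $\xi\in[1,2]$ and $0$ for
$\xi\leq0$. Then
\begin{equation*}
 P(t_0)=2i\int_{\mathbb R}Q_B(t_0-u)\,y\kappa(yu)\,du.
\end{equation*}
The range $|u|\geq h_{j+3}$ contributes $O(n2^j/y)=O(1)$. In the remaining
range, $t_0-u\in I_{j-1}\cup\dots\cup I_{j+2}$. For large $n$ this proves
\eqref{moment}.

\medskip
\textbf{Step 3. The necessary conditions.}
Let $a$ be convex and admissible. We may restrict attention to large $m$ for
which $L:=\log a_m\geq m^{1/3}$. By the criterion \eqref{crit},
\begin{equation}
 [Q_B]_\infty\lesssim m
 \label{block}
\end{equation}
for every set $B$ of consecutive terms among $a_1,\ldots,a_{2m}$.

Let $A=\{a_k:m<k\leq2m\}$. Choose $y\in A$ so that $B=A\cap[y,2y]$ is as
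large as possible, and put $n=|B|$. By \eqref{ad}, condition \eqref{sep}
holds with $R=2a_1m$. In Step 1 we may take
$N=n\lceil\log_2W\rceil\lesssim n\log m$. Since $\min A>e^L$ and $W,N$ are
bounded by powers of $m$, estimate \eqref{riesz} applies for
$0\leq j\leq L/4$. Together with \eqref{block} it gives
$Lm/\sqrt{n\log m}\lesssim m$, that is,
\begin{equation}
 L^2\lesssim n\log m.
 \label{key}
\end{equation}

Now take $s=\lfloor L/(28\log m)\rfloor$. For large $m$, \eqref{key} shows
that $n$ is large and $1\leq s\leq n/2$. Also $2^L\leq y/n$ and
$7s\log n\leq L/4$. Thus \eqref{moment} holds for at least $L/2$ indices
$j\in[1,L]$. Using \eqref{block} and \eqref{key}, we obtain
\begin{equation*}
 m\gtrsim[Q_B]_\infty\gtrsim L\sqrt{sn}\gtrsim\frac{L^{5/2}}{\log m}.
\end{equation*}
This is part (a).

Suppose in addition that $a_k\asymp\exp(k^\beta)$ with $\beta>1/3$. By (a),
$\beta<1$. If $a_k,a_{k'}\in B$, then $|k^\beta-(k')^\beta|\lesssim1$, so
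$n\lesssim m^{1-\beta}$. Now \eqref{key} reads
$m^{2\beta}\lesssim m^{1-\beta}\log m$, which is false for large $m$. This
proves the necessity in (b).

\medskip
\textbf{Step 4. Admissible sequences for $\beta\leq1/3$.}
Like Belinsky \cite{Bel97}, we choose the sequence at random; compare also
Bourgain's construction of small sine sums \cite{Bou}. Let
$b(x)=\exp(x^\beta)$, so that
\begin{equation*}
 b'(x)\sim\beta x^{\beta-1}b(x),\qquad b''(x)\sim\beta^2x^{2\beta-2}b(x).
\end{equation*}
Fix a large $k_0$. For $k\geq k_0$ put $H_k=\lfloor b''(k)/10\rfloor$ and
$a_k=\lfloor b(k)\rfloor+\eta_k$, where the $\eta_k$ are independent and
uniformly distributed on $\{1,\ldots,H_k\}$. For every outcome and all
$k>k_0$,
\begin{equation*}
 b(k)\leq a_k\leq2b(k),\qquad d_k\asymp b'(k),\qquad d_{k+1}-d_k\geq H_k\geq1.
\end{equation*}

Let $Y_m(t)=\sum_{k_0<k\leq m}\sin a_kt$ for $0<t\leq\pi$. To estimate its
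expectation, split the indices into the blocks
$G_l=\{k_0<k\leq m:l\leq k^\beta<l+1\}$, keeping only the nonempty ones. Put
$\nu_l=l^{1/\beta-1}\leq m^{1-\beta}$ and $x_l=e^lt$. Then
$|G_l|\lesssim\nu_l$, and on $G_l$,
\begin{equation*}
 a_k\asymp e^l,\qquad d_k\asymp e^l/\nu_l,\qquad H_k\asymp e^l/\nu_l^2.
\end{equation*}
For a sufficiently small constant $c>0$ we therefore have
\begin{equation*}
 \Bigl|\mathbb E\sum_{k\in G_l}\sin a_kt\Bigr|\lesssim
 \begin{cases}
  \nu_lx_l,&x_l\leq1,\\
  \nu_l/x_l,&1<x_l\leq c\nu_l,\\
  \sqrt{x_l},&c\nu_l<x_l\leq\nu_l^2,\\
  \nu_l\cdot\nu_l^2/x_l,&x_l>\nu_l^2.
 \end{cases}
\end{equation*}
The first three bounds hold for every outcome, by $|\sin y|\leq|y|$,
\eqref{KL} and \eqref{vdC}, respectively. The fourth follows from
$|\mathbb Ee^{i\eta_kt}|\leq\pi/(H_kt)$. The numbers $x_l$ grow
geometrically, and for large $k_0$ the numbers $\nu_l^2/x_l$ decrease by a
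factor of at least $2$ at each step. So each of the four ranges contributes
$O(m^{1-\beta})$, and $|\mathbb EY_m(t)|\lesssim m^{1-\beta}$ uniformly in
$t$.

By Hoeffding's inequality, for each $t$,
\begin{equation*}
 \mathbb P\bigl(|Y_m(t)-\mathbb EY_m(t)|>2m^{(1+\beta)/2}\bigr)
 \leq2\exp(-2m^\beta).
\end{equation*}
The derivative of $Y_m-\mathbb EY_m$ is bounded by $4mb(m)$. Hence the
supremum of $|Y_m-\mathbb EY_m|$ exceeds its maximum over a fixed grid of
$O(mb(m))$ points by at most $1$. Since $\sum_mm\exp(-m^\beta)<\infty$, the
Borel--Cantelli lemma shows that, almost surely,
\begin{equation*}
 \sup_t|Y_m(t)|\lesssim m^{1-\beta}+m^{(1+\beta)/2}\lesssim m^{1-\beta}.
\end{equation*}
The last inequality uses $\beta\leq1/3$.

Fix such an outcome and renumber $(a_k)_{k>k_0}$ starting from $1$. The
resulting sequence is strictly convex, $a_m\asymp\exp(m^\beta)$, and
\begin{equation*}
 [Q_m]_\infty\lesssim\sum_{j\geq0}\min\{m^{1-\beta},ma_m2^{-j}\}
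 \lesssim m^{1-\beta}\log(2ma_m)\lesssim m.
\end{equation*}
By \eqref{crit} it is admissible.
\end{proof}

\section{Proof of Theorem \ref{pth}}

\begin{proof}
\textbf{Step 1. The sufficient condition.}
We use the mean value theorem of Montgomery and Vaughan \cite{MV}: if
finitely many real numbers $\lambda$ are at least $\gamma$ apart, then for
every bounded interval $I$,
\begin{equation}
 \biggl|\int_I\Bigl|\sum_\lambda c_\lambda e^{i\lambda t}\Bigr|^2dt
 -|I|\sum_\lambda|c_\lambda|^2\biggr|
 \leq\frac{2\pi}\gamma\sum_\lambda|c_\lambda|^2.
 \label{MV}
\end{equation}
Let $a$ be convex and $1<p\leq2$. The frequencies $\pm a_k$ of $U_{m,j}$ are
at least $2^j$ apart, so $\|U_{m,j}\|_{2,j}^2\lesssim m$. Since
$|U_{m,j}|\leq m$ and $p'\geq2$, we get $\|U_{m,j}\|_{p',j}\lesssim m^{1/p}$.
Moreover, $U_{m,j}=0$ when $2^j>a_m$. Thus \eqref{split} gives
\begin{equation*}
 [Q_m]_{p'}\lesssim m+m^{1/p}\log a_m.
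\end{equation*}
By \eqref{crit}, this proves the first assertion of (b). In particular,
\eqref{CTZ} is sufficient for $p=2$, and hence for all $p\geq2$.

\medskip
\textbf{Step 2. Sharpness of the sufficient condition.}
Let $1<p\leq2$. We choose $N_1,N_2,\ldots$ inductively, with
$N_{l+1}\geq2N_l$. Put $q_l=\lfloor\exp(\omega(N_l)N_l^{1/p'})\rfloor$, let
$a_k=k^2$ for $k\leq N_1$, and let
\begin{equation*}
 a_{N_l+s}=(4s-3)q_l+\frac{s(s-1)}2,\qquad1\leq s\leq N_{l+1}-N_l.
\end{equation*}
Each of these formulas grows only quadratically in the index, so we can take
each $N_l$ large enough that $q_l>2a_{N_l}$. Then
$d_{N_l}<d_{N_l+1}<q_l$, and $d_{N_l+s}=4q_l+s-1$ for
$2\leq s\leq N_{l+1}-N_l$. Hence $a$ is strictly convex. For
$N_l<m\leq N_{l+1}$ we have $a_m\leq5m^2q_l$, and so
$\log a_m=O(\omega(m)m^{1/p'})$.

Write $N=N_l$ and $q=q_l$. Suppose that $0<t\leq1/(2N^2)$ and that $t$ lies
within $1/(16Nq)$ of an odd multiple $t^*$ of $\pi/(2q)$. For
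$1\leq s\leq N$, the number $a_{N+s}t$ is then within $1/2$ of $qt^*$ modulo
$2\pi$. Hence $|Q_{2N}(t)-Q_N(t)|\geq N/2$. If $2\pi N^2\leq2^j\leq q/2$,
such points fill a proportion $\gtrsim1/N$ of $I_j$. For large $l$ there are
$\gtrsim\omega(N)N^{1/p'}$ such $j$, and therefore
\begin{equation*}
 [Q_{2N}-Q_N]_{p'}\gtrsim N^{1-1/p'}\omega(N)N^{1/p'}=N\omega(N).
\end{equation*}
So $a$ is not $p$-admissible, and (b) is proved. Taking
$\omega(m)=m^{1/p-1/2}$ shows that \eqref{CTZ} is not sufficient for
$1<p<2$, and hence not for $p=1$.

\medskip
\textbf{Step 3. Necessity for $p\leq2$.}
It is enough to treat $p=2$. Let $a$ be convex and $2$-admissible. The
frequencies of $Q_{2m}-Q_m$ are at least $d_m$ apart. By \eqref{MV},
$\|Q_{2m}-Q_m\|_{2,j}^2\geq m/4$ whenever $2^{j+3}\leq d_m$. Since
$[Q_{2m}-Q_m]_2\lesssim m$, it follows that $\log d_m=O(\sqrt m)$. Now
\eqref{ad} gives \eqref{CTZ}.

\medskip
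\textbf{Step 4. Failure of necessity for $p>2$.}
Define a convex sequence by $a_1=1$ and
\begin{equation}
 d_k=D_l:=2^{\lfloor2^{l/p'}\rfloor},\qquad2^l<k\leq2^{l+1},\quad l\geq0.
 \label{stair}
\end{equation}
Then $\log a_m\gtrsim m^{1/p'}$ for $m\geq2$. As $1/p'>1/2$, condition
\eqref{CTZ} fails.

For $j\geq1$, the sum $U_{m,j}$ splits into sums over arithmetic
progressions, one for each $l$ with $2^l<m$ and $D_l\geq2^j$. The $l$th sum
is bounded in modulus by $\min\{2^l,|\sin(D_lt/2)|^{-1}\}$. This function has
period $2\pi/D_l\leq4|I_j|$, and its $p'$th power has mean $O(2^{l(p'-1)})$
over a period. Its $\|\cdot\|_{p',j}$ norm is therefore $O(2^{l/p})$. Each
$l$ occurs for at most $2^{l/p'}$ values of $j\geq1$, so \eqref{split} gives
\begin{equation*}
 [Q_m]_{p'}\lesssim m+\sum_{2^l<m}2^{l/p'}2^{l/p}\lesssim m.
\end{equation*}
Thus $a$ is $p$-admissible, which finishes the proof of (a).
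\end{proof}

\begin{remark}
For the sequence \eqref{stair} we have
$\int_0^\pi|Q_m(t)|t^{-1}dt\leq[Q_m]_{p'}=O(m)$. So the operators $T_m^a$ are
uniformly bounded on $C(\mathbb T)$, and \eqref{T} holds uniformly for every
continuous $f$. The necessity of \eqref{CTZ} for uniform convergence, which
is quoted in \cite{Gog} for all convex sequences, therefore requires some
further hypothesis. We have not used that statement.
\end{remark}

\begin{remark}
We do not know whether the exponent in Theorem \ref{fast}(a) is sharp. By
that theorem, the supremum of $\limsup_m\log\log a_m/\log m$ over all
admissible convex sequences lies between $1/3$ and $2/5$. We expect it to
equal $1/3$.
\end{remark}

\end{document}
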